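\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\parskip=\medskipamount
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Bourgain's bound for the Schr\"odinger maximal function]
{A short proof of Bourgain's lower bound for the Schr\"odinger maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page proof of Bourgain's necessary condition $s\geq \frac n{2(n+1)}$ for the Schr\"odinger maximal estimate on $H^s(\mathbb R^n)$, by writing down, digit by digit, a time at which the solution is large at a given point.
\end{abstract}

\maketitle

\section{Introduction}

With the unitary normalization of the Fourier transform, the free Schr\"odinger equation $iu_t-\Delta u=0$ on $\mathbb R^n\times\mathbb R$ with datum $f$ is solved by
\begin{equation}\label{1.1}
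e^{it\Delta}f(x)=(2\pi)^{-n/2}\int e^{i(x\cdot\xi+t|\xi|^2)}\hat f(\xi)\,d\xi.
\end{equation}
Carleson \cite{C} asked which $s$ guarantee that $e^{it\Delta}f\to f$ almost everywhere as $t\to0$, for all $f\in H^s(\mathbb R^n)$. On the line the answer is $s\geq\frac14$ \cite{C,D-K}. For $n\geq2$, the necessary condition $s\geq\frac n{2(n+2)}$ of \cite{L-R1,D-G} was improved by Bourgain \cite{B} to $s\geq\frac n{2(n+1)}$. Every $s>\frac n{2(n+1)}$ is sufficient \cite{D-G-L,D-Z}, and convergence at the endpoint has been announced in \cite{O}.

We know of two proofs of Bourgain's theorem. The original one, worked out in full by Pierce \cite{P}, approximates the solution by quadratic Gauss sums and then estimates the measure of a union of boxes around rational points. Luc\`a and Rogers \cite{L-R2} avoid Gauss sums by letting an interference pattern travel in a suitable direction. For $n=2$ their direction is explicit. For $n\geq3$ it comes from a quantitative ergodic lemma proved by Fourier analysis (compare \cite[\S2]{L-R1}).

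The argument below needs no Gauss sums, no estimate for the measure of the set of good points and no ergodic lemma. Plancherel's identity is the only fact quoted. We obtain Bourgain's theorem \cite[Proposition 1]{B}, which is \eqref{1.3}, from a bound valid at every point of the ball.

\begin{proposition}\label{P1}
Let $n\geq2$. For each integer $M\geq2$, with $R=R_M=M^{2(n+1)}$, there is $f_M\in L^2(\mathbb R^n)$ such that $\Vert f_M\Vert_2=1$, $\hat f_M$ is supported in $\frac R4\leq|\xi|\leq R$, and
\begin{equation}\label{1.2}
\sup_{0<t<1}|e^{it\Delta}f_M(x)|\geq c_nR^{\frac n{2(n+1)}}\quad\text{for every }x\in B(0,1),
\end{equation}
where $c_n>0$ depends only on $n$. In particular, for all $s<\frac n{2(n+1)}$,
\begin{equation}\label{1.3}
\lim_{M\to\infty}R_M^{-s}\Big\Vert\sup_{0<t<1}|e^{it\Delta}f_M|\Big\Vert_{L^1(B(0,1))}=\infty.
\end{equation}
\end{proposition}

The closest earlier work is \cite{L-R2}. From it we take the frequency scales and the idea of translating a lattice of frequencies. The use of times at which the quadratic phase disappears on a lattice is from \cite{BBCRV}. Giving one coordinate a frequency range of length $R^{\frac12}$ goes back to \cite{D-K} and, in the present context, to \cite{B}. Translated lattices also appear in the recent examples \cite{C-G-Z,F-T} for the periodic problem.

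What we add is the choice of the translation and of the time. In \cite{B,L-R2}, a wave packet in one variable confines $t$ to a short interval, and one must then prove that this interval contains a time suited to the other $n-1$ variables. Here all $n$ variables are treated in one step: the time is an integer $k$ multiplied by a fixed unit, and $x_j$ prescribes the $j$-th digit of $k$. The property of digits that we use, \eqref{2.6}, is of course classical.

The exponent can be read off from this description. With the scales used below there are $R/M^2$ available times and $M^{n-1}R^{\frac12}$ strings of digits. These two numbers agree when $R=M^{2(n+1)}$, and the gain in \eqref{1.2} is the square root of their common value.

\section{A lattice example}

Put $D=R/M$ and $c=\frac1{50n}$. Define spacings $d_j$ and integer bases $N_j$ by
\[
(d_j,N_j)=(D,M)\ \text{ for }1\leq j<n,\qquad (d_n,N_n)=(1,R^{\frac12}).
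\]
Write $P_0=1$ and $P_j=N_1\cdots N_j$, so that
\begin{equation}\label{2.1}
P_n=M^{2n}=\frac{D^2}R=R^{\frac n{n+1}}.
\end{equation}
Let $a\in\mathbb R^n$ have coordinates $a_j=-D^2/(2d_jP_j)$. Let $\Omega$ be the union of the balls of radius $c$ centered at the points
\begin{equation}\label{2.2}
\omega_\ell=a+(d_1\ell_1,\ldots,d_n\ell_n),\qquad \ell\in\mathbb Z^n,\quad 0\leq\ell_j\leq cN_j,
\end{equation}
and define $f=f_M$ by $\hat f=|\Omega|^{-\frac12}\mathbf 1_\Omega$. Then $\Vert f\Vert_2=1$. The balls are disjoint and there are at least $c^nP_n$ of them, hence
\begin{equation}\label{2.3}
|\Omega|\geq c^n|B(0,c)|\,R^{\frac n{n+1}}.
\end{equation}
Since $|a_n|=\frac R2$ and $|a_j|=\frac R2M^{-j-1}$ for $j<n$, we have $\frac R2\leq|a|\leq\frac{3R}4$. Every $\xi\in\Omega$ satisfies $|\xi-a|\leq ncR+c\leq\frac R4$, and therefore $\frac R4\leq|\xi|\leq R$.

Now fix $x\in B(0,1)$. Let $y_j\in[0,1)$ be the fractional part of $d_jx_j/(2\pi)$, and let $k_j=\lfloor N_jy_j\rfloor\in\{0,\ldots,N_j-1\}$ be its first digit in base $N_j$. String these digits together by setting
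\begin{equation}\label{2.4}
k=k_1P_0+k_2P_1+\cdots+k_nP_{n-1}+P_n,\qquad t=\frac{2\pi k}{D^2}.
\end{equation}
For $0\leq j\leq n$, the first $j$ terms of $k$ add up to at most $\sum_{i=1}^j(P_i-P_{i-1})<P_j$, and the later terms are multiples of $P_j$. In particular $0<k<2P_n$, so by \eqref{2.1}
\begin{equation}\label{2.5}
0<t<\frac{4\pi}R<1.
\end{equation}
Also, for $1\leq j\leq n$, the remainder of $k$ modulo $P_j$ lies in $[k_jP_{j-1},(k_j+1)P_{j-1})$. Thus the fractional part of $k/P_j$ lies in $[\frac{k_j}{N_j},\frac{k_j+1}{N_j})$. So does $y_j$, whence
\begin{equation}\label{2.6}
\dist\Big(d_jx_j-\frac{2\pi k}{P_j},\,2\pi\mathbb Z\Big)<\frac{2\pi}{N_j}\qquad(1\leq j\leq n).
\end{equation}

For this $t$, the phase $\psi(\xi)=x\cdot\xi+t|\xi|^2$ is almost constant modulo $2\pi$ on $\Omega$. Indeed $2ta_jd_j=-2\pi k/P_j$, so expanding the square gives
\begin{equation}\label{2.7}
\psi(\omega_\ell)-\psi(a)=\sum_{j=1}^n\ell_j\Big(d_jx_j-\frac{2\pi k}{P_j}\Big)+2\pi k\sum_{j=1}^{n-1}\ell_j^2+t\ell_n^2.
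\end{equation}
On the right, the first term is within $2\pi nc$ of $2\pi\mathbb Z$ by \eqref{2.6}, the second belongs to $2\pi\mathbb Z$, and the third is at most $4\pi c^2$ by \eqref{2.5}. Moreover $|\nabla\psi(\xi)|=|x+2t\xi|\leq1+8\pi$ for $|\xi|\leq R$, so on $B(\omega_\ell,c)$ the phase differs from $\psi(\omega_\ell)$ by at most $(1+8\pi)c$. Altogether, for all $\xi\in\Omega$,
\[
\dist\big(\psi(\xi)-\psi(a),\,2\pi\mathbb Z\big)\leq2\pi nc+4\pi c^2+(1+8\pi)c<50nc=1.
\]
As $\cos1>\frac12$, formula \eqref{1.1} yields
\begin{equation}\label{2.8}
(2\pi)^{\frac n2}|e^{it\Delta}f(x)|\geq|\Omega|^{-\frac12}\int_\Omega\cos\big(\psi(\xi)-\psi(a)\big)\,d\xi\geq\tfrac12|\Omega|^{\frac12}.
\end{equation}
Together with \eqref{2.3} this gives \eqref{1.2}. Integrating over $B(0,1)$ gives \eqref{1.3}, and Proposition~\ref{P1} is proved.

\end{document}
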